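# A product inequality for counting cliques in scale-free random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janssen, van Leeuwaarden and Shneer determined the growth of the expected number of $k$-cliques in the Chung–Lu graph with regularly varying, infinite-variance weights. We give a short, self-contained proof. The triangle inequality shows that the conditional probability of a clique is at most a product with one factor per vertex. Independence then reduces the theorem to a single one-variable expectation. The same inequality gives the exact constant for every slowly varying function, and it also applies to odd cycles. We recover the remaining theorems of their paper by short additional arguments.

## 1. Results and earlier work

Let $H,H_1,\dots,H_n$ be independent, identically distributed weights in $[1,\infty)$ with

$$\overline F(h)=\mathbb P(H>h)=h^{-\alpha}\ell(h)\quad(h\ge1),\qquad \alpha=\tau-1>1 .$$

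Here $\ell$ is slowly varying: $\ell(xh)/\ell(h)\to1$ as $h\to\infty$, for each $x>0$. Put

$$\mu=\mathbb EH,\qquad \gamma=\sqrt{\mu n},\qquad X=H/\gamma,\qquad X_i=H_i/\gamma .$$

Given the weights, join each pair $i,j$ independently with probability $\min(1,X_iX_j)$. The probability that all edges of a fixed graph $G$ on $\{1,\dots,k\}$ are present is

$$p(G)=\mathbb E\prod_{ij\in E(G)}\min(1,X_iX_j).$$

The expected number of $k$-cliques is $A_k(n)=\binom nk p(K_k)$. Write $\nu(dx)=\alpha x^{-\alpha-1}dx$ on $(0,\infty)$. Limits are taken as $n\to\infty$ with $k$ fixed, and $\asymp$ means equality up to positive constant factors.

**Theorem 1.** *Let $k\ge3$ and $2<\tau<k$. Then:*

*(a)* $A_k(n)\asymp n^k\,\overline F(\sqrt n)^k=n^{k(3-\tau)/2}\,\ell(\sqrt n)^k$.

*(b) More precisely, $A_k(n)\sim\kappa_k\binom nk\overline F(\gamma)^k$, where*

$$\kappa_k=\int_{(0,\infty)^k}\prod_{i<j}\min(1,x_ix_j)\,d\nu^{\otimes k}\in[1,\infty).$$

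### What was known

For $2<\tau<3$, part (a) is the main clique theorem of Janssen, van Leeuwaarden and Shneer [1, Theorem 2.1]. We use the numbering of the arXiv version. Earlier, Bianconi and Marsili [2] had treated weights truncated at $\gamma$.

The proof in [1] splits according to the number $m$ of weights below $\gamma$. Besides the two extreme configurations, it needs separate estimates for $m=1$, $m=2$ and $m\ge3$. For $m=2$ it orders the weights and splits a triple integral into three more pieces. A further calculation gives (b) for $\ell\equiv1$ [1, Theorem 3.2].

Daly, Haig and Shneer [3] found the order of $A_k(n)$ for all non-integer $\tau>2$, with partial results for integer $\tau$. They use the same splitting, followed by inductions on iterated integrals.

For power laws without a slowly varying factor, van der Hofstad, van Leeuwaarden and Stegehuis [4] treat general subgraphs through an optimization problem. They prove finiteness of the limiting integrals by splitting and ordering the variables. The resulting clique asymptotics are used in the recent paper [5, Lemma 2.1]. Stegehuis and Zwart [6, Lemma 1.1] obtained (b) for triangles with continuous regularly varying weights.

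### What is new

The contribution is the product inequality in Lemma 2 and the proof that it gives. That proof has no splitting into configurations, no ordering of weights, no induction and no iterated integrals. It uses nothing about regular variation beyond the definition. Section 2 is the entire proof of (a), and Section 3 adds (b).

Integer $\tau$ and distributions with atoms need no extra work. I have not found (b) in the literature for $k\ge4$ and general $\ell$.

Two ingredients are borrowed. Logarithmic coordinates, exponential decay of the edge factors, and the fact that the edge sums of an odd cycle determine its vertex values all appear in the treatment of *cycles* in [1]. Here they are turned into a bound that factorizes over vertices. Lemma 3 is classical, being a case of Karamata's theorem obtained from Potter's bound [7, §1.5]. We include its proof.

## 2. Proof of the main theorem

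For $0<\varepsilon<\alpha$, define the increasing function

$$g(x)=\min(x^{\alpha+\varepsilon},x^{\alpha-\varepsilon})=x^\alpha e^{-\varepsilon|\log x|},\qquad x>0 .$$

**Lemma 2 (product inequality).** *Let $G$ be a $d$-regular graph on $\{1,\dots,k\}$ in which every vertex lies on an odd cycle, and let $0<\alpha<d$. There is $\varepsilon\in(0,\alpha)$ such that*

$$\prod_{ij\in E(G)}\min(1,x_ix_j)\le\prod_{i=1}^k g(x_i)\qquad\text{for all }x_1,\dots,x_k>0 .$$

*Proof.* Put $\theta=\alpha/d$, $\eta=\min(\theta,1-\theta)$ and $\varepsilon=2\eta/k$. Since $\theta-\eta\ge0$ and $\theta+\eta\le1$,

$$\min(1,e^u)\le e^{\theta u-\eta|u|}\qquad(u\in\mathbb R).\tag{1}$$

Write $x_i=e^{t_i}$ and multiply (1) over the edges:

$$\prod_{ij\in E(G)}\min(1,x_ix_j)\le\exp\Big(\alpha\sum_i t_i-\eta S\Big),\qquad S=\sum_{ij\in E(G)}|t_i+t_j| .$$

Around an odd cycle starting at $i$, the alternating sum of the edge sums is $2t_i$. For a triangle this reads

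$$2t_1=(t_1+t_2)-(t_2+t_3)+(t_3+t_1).$$

Hence $S\ge2|t_i|$ for every $i$. Averaging over $i$ gives $\eta S\ge\varepsilon\sum_i|t_i|$, which proves the lemma. ∎

**Lemma 3.** $\mathbb E\,g(X)=O(\overline F(\gamma))$.

*Proof.* Put $T_\gamma(x)=\overline F(\gamma x)/\overline F(\gamma)$ and $\delta=\varepsilon/2$. We first check Potter's bound: there is $C$ such that, for all large $\gamma$ and all $x>0$,

$$T_\gamma(x)\le Cx^{-\alpha}e^{\delta|\log x|}.\tag{2}$$

Choose $h_0$ so that $2^{-\alpha-\delta}\le\overline F(2h)/\overline F(h)\le2^{-\alpha+\delta}$ for $h\ge h_0$. Iterating, and using monotonicity between powers of $2$, gives

$$(2y)^{-\alpha-\delta}\le\overline F(yh)/\overline F(h)\le(y/2)^{-\alpha+\delta}\qquad(h\ge h_0,\ y\ge1).$$

For $x\ge1$, the upper bound with $h=\gamma$ and $y=x$ gives (2). For $x<1$, the lower bound with $h=\max(\gamma x,h_0)$ and $y=1/x$ gives

$$\overline F(\gamma)\ge\overline F(h/x)\ge(x/2)^{\alpha+\delta}\,\overline F(h)\ge(x/2)^{\alpha+\delta}\,\overline F(h_0)\,\overline F(\gamma x),$$

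which is again (2).

Now $g(X)=\int_0^Xg'(x)\,dx$ and $0\le g'(x)\le2\alpha g(x)/x$ for $x\ne1$. Therefore

$$\frac{\mathbb E\,g(X)}{\overline F(\gamma)}=\int_0^\infty g'(x)T_\gamma(x)\,dx\le2\alpha C\int_0^\infty e^{-\delta|\log x|}\,\frac{dx}x=\frac{4\alpha C}{\delta}.\tag{3}$$

This proves the lemma. ∎

**Proof of Theorem 1(a).** If all $k$ weights exceed $\gamma$, the clique is present. In the other direction, Lemma 2 applies to $K_k$ because $\alpha<k-1$. By independence and Lemma 3,

$$\overline F(\gamma)^k\le p(K_k)\le\big(\mathbb E\,g(X)\big)^k=O\big(\overline F(\gamma)^k\big).$$

Finally, $\binom nk\asymp n^k$ and $\overline F(\gamma)\sim\mu^{-\alpha/2}\,\overline F(\sqrt n)$. ∎

## 3. The exact constant

**Proposition 4.** *Let $G$ and $\alpha$ be as in Lemma 2. Let $f$ be continuous, with $0\le f(x)\le B\min(1,x)$ for some constant $B$. Put $W(x)=\prod_{ij\in E(G)}f(x_ix_j)$. Then*

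$$\frac{\mathbb E\,W(X_1,\dots,X_k)}{\overline F(\gamma)^k}\longrightarrow\int W\,d\nu^{\otimes k}<\infty .$$

*Proof.* Consider the finite measures on $(0,\infty)$ given by

$$\lambda_\gamma(dx)=\frac{g(x)\,\mathbb P(X\in dx)}{\overline F(\gamma)},\qquad\lambda(dx)=g(x)\,\nu(dx).$$

The functions $T_\gamma$ are nonincreasing and converge pointwise to $x^{-\alpha}$. So dominated convergence, with the majorant in (3), gives for each $a\ge0$

$$\lambda_\gamma((a,\infty))=\int_0^\infty g'(x)\,T_\gamma(\max(x,a))\,dx\longrightarrow\int_0^\infty g'(x)\max(x,a)^{-\alpha}\,dx=\lambda((a,\infty)).$$

Thus the total masses and distribution functions converge. The same then holds for the product measures, so $\lambda_\gamma^{\otimes k}\to\lambda^{\otimes k}$ weakly on $(0,\infty)^k$.

The function $W(x)/\prod_i g(x_i)$ is continuous, and it is bounded by Lemma 2. Integrating it against these measures proves the proposition. ∎

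**Proof of Theorem 1(b).** Take $G=K_k$ and $f(x)=\min(1,x)$. The region $(1,\infty)^k$ contributes $1$ to $\kappa_k$, so $\kappa_k\ge1$. ∎

Theorem 1 is now proved. The next two sections recover the other theorems of [1]. In both, $2<\tau<3$.

## 4. Cycles

As in [1], allow the edge probability $f(X_iX_j)$, where $f\ge0$ is continuous and nondecreasing, $f(x)/x\to1$ as $x\downarrow0$, and $f(x)\to1$ as $x\to\infty$. Such an $f$ is positive on $(0,\infty)$ and satisfies $f(x)\le B\min(1,x)$.

In this section $p(C_k)$ refers to this model. The expected number of $k$-cycles is $\frac{k!}{2k}\binom nk p(C_k)$. Following [1], put

$$\varphi(u)=e^{-\alpha u/2}f(e^u),\qquad J(v)=\int_{\mathbb R}e^{-2\pi iuv}\varphi(u)\,du=\int_0^\infty x^{-2\pi iv-(\tau+1)/2}f(x)\,dx .$$

By (1) with $\theta=\alpha/2$, the function $\varphi$ is bounded and decays exponentially in both directions.

**Theorem 5.**

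*(a) For odd $k\ge3$ and every $\ell$,*

$$p(C_k)\sim\tfrac12\big(\alpha J(0)\big)^k\,\overline F(\gamma)^k .$$

*(b) For even $k\ge4$ and $\ell\equiv1$,*

$$p(C_k)=\alpha^k\gamma^{-k\alpha}\Big(2\log\gamma\int_{\mathbb R}|J(v)|^k\,dv+O(1)\Big).$$

*(c) For $k=2m\ge4$ and every $\ell$, there is $c>0$ such that, for large $n$,*

$$p(C_k)\ge c\,\overline F(\gamma)^k\int_\gamma^{\gamma^2}\frac{\ell(h)^m\,\ell(\gamma^2/h)^m}{\ell(\gamma)^k}\,\frac{dh}h .$$

Part (a) extends [1, Theorem 3.7] to general $\ell$. Part (b) is [1, Theorem 3.9] with an error term. Part (c) is [1, Theorem 2.3] without the assumption of a density.

*Proof.* With $x_i=e^{t_i}$ and indices taken modulo $k$,

$$\prod_i f(x_ix_{i+1})\,d\nu^{\otimes k}=\alpha^k\prod_i\varphi(t_i+t_{i+1})\,dt .\tag{4}$$

**(a)** Apply Proposition 4 with $d=2$. For odd $k$, the substitution $u_i=t_i+t_{i+1}$ has determinant $2$. So (4) has total integral $\frac12\alpha^k(\int\varphi)^k$.

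**(b)** The law of $X$ is $\gamma^{-\alpha}\nu$ restricted to $[1/\gamma,\infty)$. Hence, with $L=\log\gamma$,

$$p(C_k)=\alpha^k\gamma^{-k\alpha}\int_{[-L,\infty)^k}\prod_i\varphi(t_i+t_{i+1})\,dt .\tag{5}$$

Use the coordinates $t_1$ and $u_i=t_i+t_{i+1}$ for $1\le i<k$. The Jacobian is $1$. Since $k$ is even, the integrand becomes

$$\Psi(u)=\varphi(u_1)\cdots\varphi(u_{k-1})\,\varphi(u_1-u_2+\dots+u_{k-1}),$$

which does not depend on $t_1$.

We have $|t_i-(-1)^{i-1}t_1|\le\|u\|_1$. For fixed $u$, the constraint $t_i\ge-L$ therefore gives a lower bound on $t_1$ within $\|u\|_1$ of $-L$ when $i$ is odd. When $i$ is even, it gives an upper bound within $\|u\|_1$ of $L$. The admissible $t_1$ form a possibly empty interval, whose length differs from $2L$ by at most $2\|u\|_1$. As $\int\|u\|_1\Psi(u)\,du<\infty$, the integral in (5) equals $2L\int\Psi+O(1)$.

Finally, $\int\Psi$ is the value at $0$ of the convolution of $k/2$ copies of $\varphi(u)$ and $k/2$ copies of $\varphi(-u)$. This convolution is continuous and integrable. Its Fourier transform $|J|^k$ is integrable because $J\in L^2\cap L^\infty$. Fourier inversion gives $\int\Psi=\int|J|^k$.

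**(c)** Let $M$ and $M'$ be the smallest weights among the odd and the even vertices of the cycle, respectively. They are independent, and each has tail $\overline F^{\,m}$. If $MM'>\gamma^2$, the cycle is present with conditional probability at least $f(1)^k$. Also,

$$(\log2)\,\mathbf 1\{MM'>\gamma^2\}\ge\int_\gamma^{\gamma^2}\mathbf 1\{h<M\le2h,\ M'>\gamma^2/h\}\,\frac{dh}h .$$

Take expectations and use $\mathbb P(h<M\le2h)\sim(1-2^{-\alpha m})\overline F(h)^m$. This gives

$$p(C_k)\ge c\int_\gamma^{\gamma^2}\overline F(h)^m\,\overline F(\gamma^2/h)^m\,\frac{dh}h,$$

which is (c). ∎

**Comparison with the statements in [1].** Replacing the domain in (5) by $[-L,L]^k$ does not change the asymptotics. For odd $k$ this follows from monotone convergence, and for even $k$ the same interval estimate applies. This gives [1, Theorem 3.6].

In [1], part (c) is written in terms of a density $h^{-\tau}\ell_0(h)$ with $\ell_0$ slowly varying. Karamata's theorem [7, Proposition 1.5.10] gives $\ell_0\sim\alpha\ell$. The range where $\gamma^2/h$ stays bounded contributes order $\ell(\gamma^2)^m/\ell(\gamma)^k$ to both versions of the integral, provided the one in [1] is finite. The two lower bounds are then equivalent.

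## 5. The clique constant in the form given in [1]

This section rewrites $\kappa_k$, which we already know to be finite. Split its integral according to the number $m$ of coordinates in $(0,1]$:

$$\kappa_k=\sum_{m=0}^k\binom km b_m,\qquad b_m=\alpha^m\int_{(0,1]^m}\Phi_m^{k-m}\prod_{i=1}^m v_i^{m-1-\tau}\,dv,$$

where

$$\Phi_m=\int_1^\infty\prod_{i=1}^m\min(1,v_ix)\,\nu(dx)\le1 .$$

Clearly $b_0=1$ and $b_k=(\alpha/(k-\tau))^k$. For $0<m<k$, restrict by symmetry to $v_1\le\dots\le v_m$ and substitute $v_i=s_i\cdots s_m$. This gives

$$b_m=\alpha^m\,m!\int_{(0,1]^m}\Phi_m^{k-m}\prod_{i=1}^m s_i^{i(m-\tau)-1}\,ds .$$

To evaluate $\Phi_m$, put $v_0=0$, $v_{m+1}=1$, $P_0=0$ and

$$P_j=v_1\cdots v_{j-1}v_j^{\tau-j}=\prod_{i<j}s_i^{\,i}\prod_{j\le i\le m}s_i^{\tau-1}\qquad(1\le j\le m+1).$$

For $0\le j\le m$, the integrand of $\Phi_m$ equals $v_1\cdots v_jx^j$ on $(1/v_{j+1},1/v_j)$. This interval contributes $\alpha(P_j-P_{j+1})/(j+1-\tau)$. Summing,

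$$\Phi_m=-\alpha\left(\sum_{j=1}^m\frac{P_j}{(j-\tau)(j+1-\tau)}+\frac{P_{m+1}}{m+1-\tau}\right).$$

These are the formulas of [1, Proposition 3.1 and Theorem 3.2].

They also bound the growth in $k$. Below, the constants depend only on $\tau$. Since $\Phi_m\le1$, each of $b_0,b_1,b_2$ is at most its finite value at $k=3$. These three terms therefore contribute $O(k^2)$ to $\kappa_k$. For $m\ge3$, Stirling's formula and the boundedness of $(1-\tau/m)^{-m}$ give

$$\binom km b_m\le\frac{k^m}{m!}\Big(\frac{\alpha}{m-\tau}\Big)^m\le C\,\frac{(4k\alpha/e)^m}{(2m)!}.$$

Summing over $m$ yields $\kappa_k=O\big(e^{2\sqrt{k\alpha/e}}\big)$. When $\ell\equiv1$, the law of $X$ is bounded above by $\gamma^{-\alpha}\nu$, so $p(K_k)\le\kappa_k\gamma^{-k\alpha}$. Hence

$$A_k(n)\le C\binom nk\gamma^{k(1-\tau)}\,e^{2\sqrt{k(\tau-1)/e}}\qquad\text{for all }n\ge k\ge3 .$$

This is [1, Theorem 3.5], uniformly in $n$ and $k$.
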